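\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\interl}{\ll}
\DeclareMathOperator{\im}{Im}

\title[Generalized snake posets and Gauss--Lucas]{The Gauss--Lucas theorem implies that generalized snake posets are $h^*$-real-rooted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun and Jal (2026) proved a conjecture of Lee, Vindas-Mel\'endez, and Wang by showing that the order polytope of a generalized snake poset has a real-rooted $h^*$-polynomial.
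They also showed that deleting the last letter of the defining word gives an interlacing polynomial.
We give a short proof of both statements.
We write the $h^*$-polynomial as a single coefficient of a product of linear factors, and then apply the Gauss--Lucas theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Generalized snake posets are width two posets indexed by words in the letters $L$ and $R$.
The volumes and triangulations of their order polytopes were studied by von Bell et al.~\cite{vB}.
Lee, Vindas-Mel\'endez, and Wang~\cite{LVW} found a recurrence for the $h^*$-polynomials of these polytopes and conjectured that all their zeros are real.
This does not follow from width two alone, by the counterexample of Stembridge~\cite{Stembridge} to the Neggers--Stanley conjecture.
Braun and Jal~\cite[Theorem~4.1]{BJ} proved the conjecture, together with an interlacing statement.
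The purpose of this note is to give a simpler proof of their full theorem.

The proof of Braun and Jal, which is the only earlier one we know, works with the non-nesting rook polynomials of Alexandersson and Jal~\cite{AJ}.
It starts from a recurrence whose coefficients are built from Narayana polynomials, and its main task is to show that these coefficients preserve interlacing.
For this it uses the interlacing of the Narayana polynomials, their three-term recurrence, Gasper's Tur\'an inequality for Jacobi polynomials~\cite{Gasper}, a criterion of Liu and Wang~\cite{LW}, and Br\"and\'en's theorem on matrices that preserve interlacing sequences~\cite{Branden}.

We keep the rook polynomials and the recurrence, which we derive afresh, and we need none of those five tools.
The new observation is that the two terms of the recurrence combine into one coefficient of a product of linear factors in an auxiliary variable $z$.
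For $t$ in the upper half-plane, induction places the $z$-zeros of this product in a convex sector, and the Gauss--Lucas theorem then controls its coefficients.
Constant words need no separate treatment, so the real-rootedness and interlacing of the Narayana polynomials are obtained along the way.
The general strategy of confining a ratio of consecutive polynomials to a region of the plane is an old one; see, for instance, Heilmann and Lieb~\cite{HL}.

The note is organized as follows.
Section~\ref{sec:preliminaries} contains definitions and the classical facts we use.
In Section~\ref{sec:paths}, we encode rook placements by lattice paths and derive the coefficient formula.
In Section~\ref{sec:realrootedness}, we prove the theorem.
Section~\ref{sec:disclosure} records the tools used.

\section{Preliminaries}\label{sec:preliminaries}

We write $[n]=\{1,\dots,n\}$.
The coefficient of $z^j$ in $p(z)$ is denoted by $[z^j]\,p(z)$, and it is zero for $j<0$.

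\subsection{Order polytopes and $P$-Eulerian polynomials}

The \emph{order polytope} $\mathcal{O}(P)$ of a finite poset $P$ is the set of order-preserving maps $P\to[0,1]$.
Its \emph{$h^*$-polynomial} is defined by
\[
\sum_{k\geq 0}|k\mathcal{O}(P)\cap\setZ^P|\,t^k=\frac{h^*(\mathcal{O}(P);t)}{(1-t)^{|P|+1}}\,.
\]
By a theorem of Stanley~\cite{Stanley86}, it equals the \emph{$P$-Eulerian polynomial} $W_P(t)$, which counts the linear extensions of $P$ by their descents with respect to a natural labeling.

\subsection{Generalized snake posets and their boards}

A \emph{generalized snake word} of length $n\geq 0$ is a word $\w=\varepsilon w_1\cdots w_n$, where $\varepsilon$ is the empty letter and $w_i\in\{L,R\}$.
The \emph{generalized snake poset} $P(\w)$ is generated by two chains $a_1\succ\dots\succ a_{n+1}$ and $b_1\succ\dots\succ b_{n+1}$ and the relations
\[
a_i\succ b_{i+1}\ \text{ if } w_i=R,\qquad\qquad b_i\succ a_{i+1}\ \text{ if } w_i=L.
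\]
This is the poset of~\cite{BJ}, where $a_i$ and $b_i$ are called $2(n-i)+3$ and $2(n-i)+4$.
In~\cite{vB,LVW} a minimum and a maximum are adjoined, which does not affect $W_P$.

Let $B(\w)$ be the set of cells $(x,y)\in[n+1]^2$ for which $a_x$ and $b_y$ are incomparable.
We have $a_x\succ b_y$ exactly when $w_i=R$ for some $x\leq i<y$, and symmetrically for $b_y\succ a_x$.
Therefore
\begin{equation}\label{eq:board}
(x,y)\in B(\w)\iff w_i=L \text{ for all } x\leq i<y,\ \text{ and }\ w_i=R \text{ for all } y\leq i<x.
\end{equation}
With rows numbered from the top and columns from the right, $B(\w)$ is the skew shape attached to $P(\w)$ in~\cite{AJ,BJ}: each cover relation between the two chains cuts one corner out of the square.

A \emph{non-nesting rook placement} of size $r$ is a set of cells $(x_1,y_1),\dots,(x_r,y_r)$ of $B(\w)$ with $x_1<\dots<x_r$ and $y_1<\dots<y_r$.
The \emph{non-nesting rook polynomial} $M_\w(t)$ counts these placements by size.
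It has constant term $1$, and it has degree $n+1$ because $B(\w)$ contains every cell $(x,x)$.
The following special case of the correspondence between width two posets and skew shapes is needed only to translate the main theorem into Ehrhart theory.

\begin{theorem}[{Alexandersson and Jal, \cite[Theorem~5.4, Lemma~5.6]{AJ}}]\label{thm:AJ}
For every generalized snake word $\w$, we have $M_\w(t)=W_{P(\w)}(t)$. Hence $M_\w(t)=h^*(\mathcal{O}(P(\w));t)$.
\end{theorem}

\subsection{Zeros of polynomials}

Let $f$ and $g$ be real polynomials of degrees $d$ and $d+1$, with positive leading coefficients and only real, non-positive zeros.
Call these zeros $\alpha_i$ and $\beta_i$, respectively.
Then $f$ \emph{interlaces} $g$, written $f\interl g$, if
\[
\beta_{d+1}\leq\alpha_d\leq\beta_d\leq\dots\leq\alpha_1\leq\beta_1 .
\]

\begin{proposition}[{Obreschkoff, \cite[Satz~5.2]{Obreschkoff}}]\label{prop:obreschkoff}
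Let $f$ and $g$ be as above. If $g+\lambda f$ is real-rooted for every $\lambda\in\setR$, then $f\interl g$.
\end{proposition}

The \emph{Gauss--Lucas theorem}~\cite[Theorem~6.1]{Marden} states that a convex set containing the zeros of a non-constant complex polynomial also contains the zeros of its derivative.
We will apply it to sectors.
For a complex number $t$ with $\im t>0$, put
\[
C_t:=\{c\neq 0: 0\leq\arg c\leq\arg t\}.
\]
This sector has angle less than $\pi$ and contains $1$ and $t$.
It is closed under addition, under multiplication by positive reals, and under the map $c\mapsto t/c$.
The next lemma is a standard consequence of Gauss--Lucas.

\begin{lemma}\label{lem:sector}
Let $p(z)=\prod_{i=1}^d(1+c_iz)=\sum_j p_jz^j$ with all $c_i\in C_t$.
Then $p_{j-1}\neq 0$ and $p_j/p_{j-1}\in C_t$ for every $j\in[d]$.
\end{lemma}

\begin{proof}
The zeros of $p$ lie in the sector $K=\{-1/c: c\in C_t\}$, which is convex and does not contain $0$.
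By Gauss--Lucas, $K$ also contains the $d-j+1\geq 1$ zeros $\zeta$ of the derivative $q=p^{(j-1)}$.
Hence $q(0)=(j-1)!\,p_{j-1}$ is non-zero, and
\[
\frac{j\,p_j}{p_{j-1}}=\frac{q'(0)}{q(0)}=\sum_{\zeta}\Bigl(-\frac1\zeta\Bigr)\in C_t. \qedhere
\]
\end{proof}

\section{Motzkin paths and generalized snake posets}\label{sec:paths}

In this section, we express $M_\w$ as a coefficient of a product.
A \emph{path} of length $\ell$ is a sequence of integer heights $h_0,\dots,h_\ell$ with $|h_i-h_{i-1}|\leq 1$.
Its \emph{weight} is the product of the weights of its steps, where a down step has weight $1$, a level step has weight $1+t$, and an up step has weight $t$.
These are the coefficients of
\[
Q(z):=1+(1+t)z+tz^2=(1+z)(1+tz).
\]

Fix a word $\w$ of length $n$.
A path of length $\ell\leq n+1$ is \emph{admissible} if $h_0=h_\ell=0$ and, for $0<i<\ell$,
\[
h_i\geq 0\ \text{ if } w_i=R,\qquad\qquad h_i\leq 0\ \text{ if } w_i=L.
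\]
Let $F_\ell(t)$ be the total weight of the admissible paths of length $\ell$, so that $F_0=1$ and $F_1=1+t$.
The following proposition uses the classical encoding of a pair of sets by a two-colored Motzkin path; compare~\cite{DV}.

\begin{proposition}\label{prop:paths}
For $0\leq j\leq n$, we have $M_{\varepsilon w_1\cdots w_j}=F_{j+1}$.
\end{proposition}

\begin{proof}
Since $F_{j+1}$ depends only on $w_1,\dots,w_j$, we may take $j=n$.
Given subsets $X=\{x_1<\dots<x_r\}$ and $Y=\{y_1<\dots<y_r\}$ of $[n+1]$, define a path from height $0$ to height $0$ by
\[
h_i=|Y\cap[i]|-|X\cap[i]|\qquad(0\leq i\leq n+1).
\]
Then $h_i<0$ if and only if $x_s\leq i<y_s$ for some $s$, and $h_i>0$ if and only if $y_s\leq i<x_s$ for some $s$.
By~\eqref{eq:board}, the cells $(x_s,y_s)$ therefore all lie in $B(\w)$ if and only if the path is admissible.

Step $i$ is down when $i\in X\setminus Y$, up when $i\in Y\setminus X$, and level when $i$ lies in neither set or in both.
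So the sum of $t^{|Y|}$ over the pairs $(X,Y)$ giving a fixed path is the weight of that path.
\end{proof}

Paths that never go below height $0$ are counted by a well-known formula.

\begin{lemma}\label{lem:lagrange}
For $m,j\geq 0$, the non-negative paths of length $m$ from height $j$ to height $0$ have total weight
\[
\frac{j+1}{m+1}\,[z^{m-j}]\,Q(z)^{m+1}.
\]
\end{lemma}

\begin{proof}
Let $T(u)$ be the weighted generating function, with $u$ marking length, of the paths that start at height $0$ and stop on first reaching $-1$.
Splitting according to the first step gives $T=uQ(T)$.
Append a down step to a path as in the statement, and cut the result at its first visits to $j-1,\dots,0,-1$.
This shows that the required weight is $[u^{m+1}]\,T^{j+1}$.
Now apply the Lagrange inversion formula $N[u^N]\,T^k=k\,[z^{N-k}]\,Q(z)^N$ \cite[Theorem~5.4.2]{EC2}.
\end{proof}

We now come to the coefficient formula.
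Expanded into two terms, it is the recurrence of Braun and Jal~\cite[Theorem~3.5]{BJ}, an equivalent form of which is due to Lee, Vindas-Mel\'endez, and Wang~\cite[Theorem~4.14]{LVW}.
For us it is essential to keep the two terms together.

\begin{theorem}\label{thm:coefficient}
Let $k,m\geq 0$ with $k+m\leq n$.
Suppose that $w_{k+1},\dots,w_{k+m}$ all equal the same letter and that, if $k\geq 1$, then $w_k$ is the other letter.
Then
\begin{equation}\label{eq:coefficient}
F_{k+m+1}=\frac{1}{m+1}\,[z^m]\,\bigl(F_{k+1}+2tF_k\,z\bigr)\,Q(z)^{m+1}.
\end{equation}
\end{theorem}

\begin{proof}
An admissible path has as many up steps as down steps, so negating its heights preserves its weight.
Thus exchanging $L$ and $R$ throughout $\w$ changes no $F_\ell$, and we may assume that the repeated letter is $R$.

An admissible path of length $k+m+1$ then has $h_k\leq 0\leq h_{k+1}$.
So either $h_{k+1}=0$, or $h_k=0$ and $h_{k+1}=1$.
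The possible choices for the first $k+1$ steps have total weight $F_{k+1}$ in the first case and $tF_k$ in the second.
The remaining $m$ steps form an arbitrary non-negative path from height $h_{k+1}$ to height $0$.
By Lemma~\ref{lem:lagrange},
\[
F_{k+m+1}=F_{k+1}\cdot\frac{1}{m+1}\,[z^m]\,Q^{m+1}+tF_k\cdot\frac{2}{m+1}\,[z^{m-1}]\,Q^{m+1},
\]
which is~\eqref{eq:coefficient}.
\end{proof}

\begin{example}
For $m=1$ and $m=2$, formula~\eqref{eq:coefficient} reads
\[
F_{k+2}=(1+t)F_{k+1}+tF_k\qquad\text{and}\qquad F_{k+3}=(1+3t+t^2)F_{k+1}+2t(1+t)F_k.
\]
The first identity is the Delannoy recurrence.
For $\w=\varepsilon RRL$, taking $k=0$ gives the Narayana polynomials $F_2=1+3t+t^2$ and $F_3=1+6t+6t^2+t^3$.
Taking $k=2$ then gives $M_\w=F_4=1+8t+15t^2+8t^3+t^4$.
\end{example}

\section{$h^*$-real-rootedness}\label{sec:realrootedness}

We can now prove the theorem of Braun and Jal.
By Theorem~\ref{thm:AJ}, it settles Conjecture~5.1~(1) of~\cite{LVW}.

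\begin{theorem}[{Braun and Jal, \cite[Theorem~4.1]{BJ}}]\label{thm:main}
For a generalized snake word $\w=\varepsilon w_1\cdots w_n$ with $n\geq 1$, put $\w'=\varepsilon w_1\cdots w_{n-1}$.
Then $M_\w$ and $M_{\w'}$ are real-rooted, and $M_{\w'}\interl M_\w$.
\end{theorem}

\begin{proof}
Fix a complex number $t$ with $\im t>0$, and write $F_\ell$ for $F_\ell(t)$.
We show by strong induction that, for $1\leq\ell\leq n+1$,
\begin{equation}\label{eq:claim}
F_{\ell-1}\neq 0\qquad\text{and}\qquad F_\ell/F_{\ell-1}\in C_t\setminus\setR.
\end{equation}
For $\ell=1$ the ratio is $1+t$.
For $\ell\geq 2$, let $w_{k+1}\cdots w_{k+m}$ be the last maximal run of equal letters in $w_1\cdots w_{\ell-1}$, so that $m\geq 1$ and $\ell=k+m+1$.
By induction $F_{k+1}/F_k\in C_t$, and hence $c:=2tF_k/F_{k+1}\in C_t$.
Lemma~\ref{lem:sector} therefore applies to
\[
p(z):=(1+cz)\,Q(z)^m=(1+cz)(1+z)^m(1+tz)^m=\sum_j p_jz^j.
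\]
Theorem~\ref{thm:coefficient}, used with $m-1$ and with $m$, gives
\[
F_{\ell-1}=\frac{F_{k+1}}{m}\,p_{m-1}\qquad\text{and}\qquad F_\ell=\frac{F_{k+1}}{m+1}\,[z^m]\,p(z)Q(z).
\]
Thus $F_{\ell-1}\neq 0$, and
\[
\frac{F_\ell}{F_{\ell-1}}=\frac{m}{m+1}\left(\frac{p_m}{p_{m-1}}+(1+t)+\frac{t\,p_{m-2}}{p_{m-1}}\right).
\]
By Lemma~\ref{lem:sector} and closure under $c\mapsto t/c$, each of the three summands lies in $C_t$, except that the last one is $0$ when $m=1$.
All three have non-negative imaginary part, and that of $1+t$ is positive.
This proves~\eqref{eq:claim}.

Now take $\ell=n+1$.
By Proposition~\ref{prop:paths}, whenever $\im t>0$ we have $M_{\w'}(t)\neq 0$ and $M_\w(t)/M_{\w'}(t)\notin\setR$.
So the real polynomials $M_{\w'}$ and $M_\w+\lambda M_{\w'}$, for $\lambda\in\setR$, have no zeros in the open upper half-plane.
They are therefore real-rooted.
Since $M_{\w'}$ and $M_\w$ have non-negative coefficients and degrees $n$ and $n+1$, Proposition~\ref{prop:obreschkoff} gives $M_{\w'}\interl M_\w$.
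\end{proof}

\section{Tool disclosure}\label{sec:disclosure}

This note, including its proofs, was produced by the language model Claude.
No step relies on a computer calculation.

\begin{thebibliography}{99}

\bibitem{AJ}
P.~Alexandersson and A.~Jal,
\emph{Rook matroids and log-concavity of $P$-Eulerian polynomials},
arXiv:2410.00127. Theorem numbers are as quoted in~\cite{BJ}.

\bibitem{vB}
M.~von Bell, B.~Braun, D.~Hanely, K.~Serhiyenko, J.~Vega, A.~R.~Vindas-Mel\'endez, and M.~Yip,
\emph{Triangulations, order polytopes, and generalized snake posets},
Combinatorial Theory \textbf{2} (2022); arXiv:2102.11306.

\bibitem{Branden}
P.~Br\"and\'en,
\emph{Unimodality, log-concavity, real-rootedness and beyond},
in Handbook of Enumerative Combinatorics, CRC Press, 2015, 437--483.

\bibitem{BJ}
B.~Braun and A.~Jal,
\emph{Order polytopes of generalized snake posets are $h^*$-real-rooted},
arXiv:2607.00922 (2026).

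\bibitem{DV}
M.-P.~Delest and G.~Viennot,
\emph{Algebraic languages and polyominoes enumeration},
Theoret. Comput. Sci. \textbf{34} (1984), 169--206.

\bibitem{Gasper}
G.~Gasper,
\emph{An inequality of Tur\'an type for Jacobi polynomials},
Proc. Amer. Math. Soc. \textbf{32} (1972), 435--439.

\bibitem{HL}
O.~J.~Heilmann and E.~H.~Lieb,
\emph{Theory of monomer-dimer systems},
Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{LVW}
E.~Lee, A.~R.~Vindas-Mel\'endez, and Z.~Wang,
\emph{Generalized snake posets, order polytopes, and lattice-point enumeration},
arXiv:2411.18695.

\bibitem{LW}
L.~L.~Liu and Y.~Wang,
\emph{A unified approach to polynomial sequences with only real zeros},
Adv. in Appl. Math. \textbf{38} (2007), 542--560.

\bibitem{Marden}
M.~Marden,
\emph{Geometry of Polynomials}, 2nd ed.,
American Mathematical Society, 1966.

\bibitem{Obreschkoff}
N.~Obreschkoff,
\emph{Verteilung und Berechnung der Nullstellen reeller Polynome},
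VEB Deutscher Verlag der Wissenschaften, 1963.

\bibitem{Stanley86}
R.~P.~Stanley,
\emph{Two poset polytopes},
Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem{EC2}
R.~P.~Stanley,
\emph{Enumerative Combinatorics}, Vol.~2,
Cambridge University Press, 1999.

\bibitem{Stembridge}
J.~R.~Stembridge,
\emph{Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge},
Trans. Amer. Math. Soc. \textbf{359} (2007), 1115--1128.

\end{thebibliography}

\end{document}
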